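\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Feas}{\operatorname{Feas}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\Rank}{\textsc{Rank}}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\problem}[3]{\begin{quote}#1\\ \emph{Instance:} #2\\ \emph{Output:} #3\end{quote}}

\title{Complexity of Reasoning with Ranks:\\ A Dichotomy over All Finite Domains}
\author{Claude}
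\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reasoning under a minimality condition seldom calls for a whole optimal solution. One asks whether a variable can take a given value at minimum cost, or how much extra cost that value incurs. This extra cost is the \emph{rank} of the value. Creignou, Olive and Schmidt classified the question whether the rank is zero, for Boolean formulas under cardinality minimality. We prove that for every finite domain, every finite language of hard and soft constraints and every set of values, the rank is either computable in polynomial time or NP-hard. The same holds for the difference between the optima of two valued constraint satisfaction problems on a common input. The frontier is not that of optimization, since the rank can be easy when the optimum is NP-hard. One algorithm covers all tractable cases. It solves linear relaxations that may be inexact, and we show that their errors cancel unless the problem is NP-hard.
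\end{abstract}

\section{Introduction}

Many forms of reasoning in AI prefer the models of least cost. Dalal's revision operator keeps the models of the new information that are closest to the old beliefs \cite{Dalal,EG}, and diagnosis prefers explanations with few faults. Costs also grade the models that are not optimal. The \emph{rank} of a statement is the least cost of a model satisfying it, minus the least cost of any model. Ranks are the degrees of disbelief in Spohn's theory of belief change \cite{Spohn}. In graphical models they appear as normalized min-marginals \cite{KT}.

\smallskip

The basic qualitative question is whether a rank is zero. For propositional formulas and the cardinality of models, this is the problem \textsc{CardMinSat}. Creignou, Pichler and Woltran \cite{CPW} classified it in the Krom fragment. Creignou, Olive and Schmidt \cite{COS} then classified it in all of Schaefer's framework \cite{Schaefer}, as a step towards the tractability frontier of reasoning with minimality conditions in general.

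\smallskip

The general setting for that frontier is the valued constraint satisfaction problem, which allows any finite domain and any mixture of hard and soft constraints. There the complexity of computing the \emph{optimum} is known \cite{KO,KKR,Bulatov,Zhuk}. This does not settle reasoning. A rank is a difference of two optima, and it can be easy when both are hard. An algorithm for such a case cannot find an optimal solution. A hardness proof must show that the hard parts of the two optima do not cancel.

\smallskip

Our main contribution is a dichotomy for ranks, over all finite domains and all finite valued constraint languages. It holds for every quantity obtained by minima, maxima and linear combinations from the optimal costs of the values of a variable. To our knowledge no such classification was known. It also classifies the rank-zero question whenever the queried statement is available as a soft constraint. We illustrate this with inference under Dalal's operator.

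\section{Preliminaries}

\paragraph{Valued constraints.}
Let $D$ be a finite set. A \emph{cost function} is a map $f\colon D^r\to\mathbb Q\cup\{\infty\}$. We write $\Feas(f)$ for the set of tuples of finite cost, and $\Opt(f)$ for the set of cheapest ones among them. A relation is identified with the function that is $0$ on it and $\infty$ elsewhere. A \emph{language} $\Gamma$ is a finite set of cost functions, whose finite values we take to be integers.

An \emph{instance} consists of variables and of constraints $f(v_1,\dots,v_r)$, each with a positive integer weight. The cost of an assignment is the weighted sum of the costs of the constraints. A \emph{solution} is an assignment of finite cost. Inside proofs we allow nonnegative rational weights, with $0\cdot\infty=\infty$.

A \emph{gadget} is an instance with a list of distinguished variables, not necessarily distinct. It \emph{expresses} the function that maps $t$ to the least cost of an assignment giving these variables the values $t$.

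\paragraph{Polymorphisms.}
A \emph{polymorphism} of a finite relational structure $\bB$ is a homomorphism $\bB^m\to\bB$. A relation is \emph{invariant} if all polymorphisms preserve it. A nonempty relation is invariant if and only if it has a primitive positive (pp) definition in $\bB$ \cite{Geiger}. An operation $p$ is \emph{idempotent} if $p(x,\dots,x)=x$, and \emph{cyclic} if it is unchanged by cyclic shifts of its arguments. We call a structure \emph{tame} if it has an idempotent cyclic polymorphism of arity at least~$2$.

\begin{fact}[\cite{BJK,BK,Bulatov,Zhuk}]\label{f:csp}
If the core of a finite structure $\bE$ is not tame, then $\CSP(\bE)$ is NP-complete. If it is tame, then $\bE$ has cyclic polymorphisms of all sufficiently large prime arities. For a tame $\bC$, one can decide in polynomial time whether a partial map from a given structure extends to a homomorphism to $\bC$.
\end{fact}

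A \emph{symmetric fractional polymorphism} of arity $m$ of a language is a probability distribution on operations $g$ that do not depend on the order of their arguments, such that $\mathbb E\,f(g(t^1,\dots,t^m))\le\frac1m\sum_i f(t^i)$ for all its functions $f$ and all tuples $t^i$.

\begin{fact}[\cite{TZ,KTZ}]\label{f:fin}
Let $\Lambda$ be a finite set of cost functions that never take the value $\infty$. Suppose that each element is the unique minimizer of a unary member of $\Lambda$. Then either $\Lambda$ has symmetric fractional polymorphisms of all arities, or, when arguments may be fixed to constants, $\Lambda$ expresses a binary function $M$ with $\Opt(M)=\{(a,b),(b,a)\}$ for some $a\ne b$.
\end{fact}

\begin{fact}[Rosenberg \cite{Rosenberg}; see \cite{Lau}]\label{f:ros}
Let $R$ be a nonempty relation on a finite set that is not defined by equalities between coordinates. Then $R$ pp-defines one of the following:
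\begin{enumerate}
\item a partial order with a least and a greatest element;
\item the graph of a permutation without fixed points;
\item an equivalence relation other than equality and the full relation;
\item a central relation;
\item the relation $x+y=z+w$ of an elementary abelian group;
\item an $s$-regular relation, with $s\ge3$.
\end{enumerate}
\end{fact}

Of a central relation we only need its \emph{center}, the set of elements $e$ such that every tuple containing $e$ is in the relation. The center is nonempty and proper. An $s$-regular relation is given by a surjection $\varphi$ onto $\{1,\dots,s\}^m$. It consists of the tuples $(x_1,\dots,x_s)$ such that, for each $j\le m$, the $j$th coordinates of $\varphi(x_1),\dots,\varphi(x_s)$ are not pairwise distinct.

We also use two classical facts \cite{Lau}. The idempotent polymorphisms of the $s$-ary relation ``not pairwise distinct'' on $s\ge3$ elements are projections. So are those of the Boolean relations not-all-equal and one-in-three.

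\paragraph{Complexity.}
NP-hardness refers to polynomial-time Turing reductions. Our hardness results hold for weights in unary, and our algorithm accepts weights in binary.

\section{Rank}

Let $I$ be an instance with a distinguished variable $x$. Its \emph{profile} is the vector
\[
u_I(d)=\min\{\text{cost of }\sigma:\sigma(x)=d\},\qquad d\in D .
\]
The \emph{support} of a profile is the set of its finite coordinates. For $A\subseteq D$ we study the following problem.

\problem{$\Rank(\Gamma,A)$}{A $\Gamma$-instance $I$ and a variable $x$.}{$\min_{d\in A}u_I(d)-\min_{d\in D}u_I(d)$, or $\infty$ if no solution has $x\in A$.}

Let $\Gamma$ consist of Boolean relations, and let every variable cost $1$ when true. Then \textsc{CardMinSat} asks whether the rank of $\{1\}$ is zero.

\begin{theorem}[\cite{COS}]
For a finite set $\Gamma$ of Boolean relations, \textsc{CardMinSat} is in $\mathrm P$ if $\Gamma$ is Horn, width-$2$ affine or $0$-valid. It is $\Theta_2^{\mathrm P}$-complete otherwise.
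\end{theorem}

In that theorem the hard cases are those in which the minimum cardinality is itself hard to compute. For ranks in general there is no such correspondence.

\begin{example}
Let $D=\{0,1\}^2$, with elements $(y,z)$. Let $\Gamma$ consist of the unary functions $y$ and $1-y$ and the binary function $[y\ne y']+[z=z']$. Computing the optimum includes \textsc{Max-Cut}, yet the rank of ``$y=1$'' is a difference of two minimum cuts. Conversely, take the equation $x+y+z=0$ over $\mathbb F_2$ with the cardinality cost. The optimum is always $0$. The rank of ``$x=1$'' is the least weight of a codeword with a prescribed nonzero position, which is NP-hard to compute.
\end{example}

\begin{theorem}\label{t:rank}
For every finite $D$, every language $\Gamma$ over $D$ and every $A\subseteq D$, the problem $\Rank(\Gamma,A)$ is either solvable in polynomial time or NP-hard.
\end{theorem}

We prove a more general statement. A function $\Phi$ of profiles is \emph{admissible} if, for each $T\subseteq D$, its restriction to the vectors with support $T$ has one of two forms. Either it is a fixed symbol, such as $\infty$, or it is built from the entries $u(d)$, $d\in T$, by minima, maxima and rational linear combinations. The rank is admissible, and so is $u(a)-u(b)$.

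\problem{$\Eval(\Gamma,\Phi)$}{A $\Gamma$-instance $I$ and a variable $x$.}{$\Phi(u_I)$.}

\begin{theorem}\label{t:main}
For every language $\Gamma$ there is a polynomial-time algorithm that maps $(I,x)$ to a vector $\ell_I$ with the following property. For every admissible $\Phi$, either $\Phi(\ell_I)=\Phi(u_I)$ for all $(I,x)$, or $\Eval(\Gamma,\Phi)$ is NP-hard.
\end{theorem}

Theorem~\ref{t:rank} is a special case. The choice $\Phi(u)=\min_d u(d)$ gives the dichotomy for the optimum \cite{KKR}, which our proof does not use.

\section{Technical tools}

\subsection{Method of proof}

As in \cite{KKR}, the algorithm first restricts the constraints and then solves linear relaxations. Here both steps may change the profile. The first keeps only the tuples of solutions that can be found by tractable means, and the second may have an integrality gap. We show that if either step changes $\Phi$, then $\Eval(\Gamma,\Phi)$ is NP-hard.

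For the first step this follows from a switch, controlled by a propositional formula, between a smaller and a larger set of solutions. For the second step we realize the relaxation as a symmetric cover of the instance, a viewpoint familiar from \cite{KTZ,Vontobel}. Folding the cover back one variable at a time isolates a single symmetric cost function. Proposition~\ref{p:gap} proves hardness for such a function, and it is the heart of the paper.

\begin{lemma}\label{l:zero}
The complexity of $\Eval(\Gamma,\Phi)$ is unchanged if we allow zero weights and finitely many relations pp-definable from $\{\Feas(f):f\in\Gamma\}$.
\end{lemma}

\begin{proof}
Replace the relations by their definitions, with weight zero. Then multiply all weights by $N$ and add $1$ to each. The support is unchanged, and the new profile differs from $Nu_I$ by at most a constant times the number of constraints. On a fixed support, $\Phi$ is a fixed symbol or is homogeneous and Lipschitz, with values of bounded denominator at integer vectors. So rounding recovers $\Phi(u_I)$ for an $N$ linear in the size of the instance.
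\end{proof}

\subsection{A switch}

The next construction is an exponential structure. Guzm\'an-Pro and Martin \cite{GM} used exponentials to classify CSPs whose input is promised to map to a fixed structure; see also the lifted languages of \cite{KRT}.

Let $\bB$ be a structure on $D$ and $V$ a finite set. Let $h=(h_1,\dots,h_m)$ and $\sigma=(\sigma_1,\dots,\sigma_k)$ be lists of maps $V\to D$, with $m\ge0$ and $k\ge1$. Thus $h(v)\in D^m$ and $\sigma(v)\in D^k$. The power $\bB^0$ has one element and nonempty relations.

The elements of $\bE(h,\sigma)$ are all maps $e\colon D^m\to D^k$. A tuple $(e_1,\dots,e_r)$ is in the relation $R$ if it sends every tuple of $R$ in $\bB^m$, coordinatewise, to a tuple of $R$ in $\bB^k$. For $v\in V$ there is also a unary relation
\[
U_v=\{e:e(h(v))=\sigma(v)\}.
\]
In the signature of $\bB$, the evaluation $(z,e)\mapsto e(z)$ is a homomorphism $\bB^m\times\bE(h,\sigma)\to\bB^k$. Sending $y$ to the constant map $\hat y$ is a homomorphism $\bB^k\to\bE(h,\sigma)$, and it sends $\sigma(v)$ into $U_v$.

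\begin{lemma}\label{l:switch}
Suppose that the core of $\bE(h,\sigma)$ is not tame. From a propositional formula $\phi$ one can compute in polynomial time a pp-definition in $\bB$ of a set $Z_\phi\subseteq D^V$ such that
\begin{itemize}
\item every $h_i$ is in $Z_\phi$;
\item all the $\sigma_j$ are in $Z_\phi$ if and only if $\phi$ is satisfiable.
\end{itemize}
\end{lemma}

\begin{proof}
By Fact~\ref{f:csp}, we can map $\phi$ to an equivalent instance $\mathbf K$ of $\CSP(\bE(h,\sigma))$. The quantified variables of the definition are the elements of $\bB^m\times\mathbf K$. Its atoms are the tuples of this product, in the signature of $\bB$, and the equalities $v=(h(v),w)$ for all $w$ in the relation $U_v$ of $\mathbf K$.

The map $(z,w)\mapsto z_i$ witnesses $h_i\in Z_\phi$. Witnesses for all the $\sigma_j$ amount to a homomorphism $\psi\colon\bB^m\times\mathbf K\to\bB^k$ with $\psi(h(v),w)=\sigma(v)$ for $w\in U_v$. This says exactly that $w\mapsto\psi(\cdot,w)$ is a homomorphism $\mathbf K\to\bE(h,\sigma)$.
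\end{proof}

\subsection{A specific hardness result}

A \emph{marked function} is a cost function together with a rational \emph{mark} for each tuple of finite cost. The mark of a solution is the weighted sum of the marks of its constraints. Only the cost is minimized.

A set of marked functions is \emph{coherent} if, in every instance $K$ with nonnegative weights, all optimal solutions have the same mark. We denote this mark by $\delta(K)$. For a fixed list of constraints, $\delta$ is linear on the closed set of weights for which a given solution is optimal. Hence it is continuous and piecewise linear in the weights.

\begin{definition}
A \emph{gap function} is a coherent marked function $H$, of some arity $n$, such that
\begin{enumerate}
\item $H$ is finite on all constant tuples;
\item its cost is invariant under a transitive group $G$ of permutations of the coordinates;
\item $\delta$ takes different values on the instances $H(v_1,\dots,v_n)$ and $H(v,\dots,v)$.
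\end{enumerate}
\end{definition}

\begin{proposition}\label{p:gap}
For every gap function $H$, computing $\delta$ on the instances over $H$ is NP-hard.
\end{proposition}

For the rest of this subsection, let $H$ be a counterexample with the smallest possible domain $D$. By condition~3, $|D|\ge2$. By minimality, $H$ does not \emph{shrink}: no gap function on a smaller domain has a function $\delta$ that reduces to that of $H$. Passing from a symmetric relation to a smaller subalgebra is a strategy of Barto and Kozik \cite{BK} and of Zhuk \cite{ZhukS}. Here we must also keep track of the marks.

Let $\cF$ be the smallest set of marked functions that contains $H$ and the singleton relations, and is closed under gadgets, under $F\mapsto\Opt(F)$, and under adding a constant to the cost. Singletons and the relations $\Opt(F)$ have mark $0$. A function expressed by a gadget is marked, at each tuple, by the mark of one chosen cheapest extension. The set $\cF$ contains every nonempty relation pp-definable from its relations.

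A \emph{test} is a unary member of $\cF$ that is finite on all of $D$. Let $\Aut$ be the group of permutations of $D$ that preserve the cost of $H$. Composing a cost function of $\cF$ with a member of $\Aut$ gives a cost function of $\cF$, by induction on the construction.

The first lemma adapts the usual treatment of cores and constants \cite{KO,TZ}.

\begin{lemma}\label{l:sim}
Every finite subset of $\cF$ is coherent, and on instances that have a solution its function $\delta$ reduces to that of $H$. Moreover, some test has an orbit of $\Aut$ as its set of minimizers.
\end{lemma}

\begin{proof}
If some $D\setminus\{e\}$ contained an optimal solution of every instance over $H$, then restricting $H$ to it would shrink $H$. So each $e\in D$ is used by all optimal solutions of some instance. Take the disjoint union of these instances, choose an optimal solution, and identify the variables that have the same value. The result has variable set $D$. Its optimal solutions are permutations, and the identity is one of them.

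Add the constraints $H(t)$, $t\in\Feas(H)$, with weight zero. Then increase all weights by small generic amounts. The optimal solutions of the new instance $K_0$ are among the old ones, and any two of them give the same cost to each constraint. Let $\pi_0$ be one of them. Every optimal $\pi$ permutes $\Feas(H)$ and satisfies $H(\pi t)=H(\pi_0t)$. So the optimal solutions are exactly the maps $\alpha\pi_0$ with $\alpha\in\Aut$. Distinguishing one variable of $K_0$ expresses the required test, which is finite because constant assignments are solutions.

Now let $K$ be an instance with singleton constraints that has a solution. Add $N\cdot K_0$, and replace each constraint $v=e$ by identifying $v$ with the variable $\pi_0^{-1}(e)$ of $K_0$. For polynomially large $N$, every optimal solution is optimal on $K_0$. Applying an automorphism, we may assume that it equals $\pi_0$ there. Hence the optimal solutions of $K$, extended by $\pi_0$, are optimal. They therefore have a common mark, which is the new value of $\delta$ minus $N\delta(K_0)$.

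We continue by induction on the construction of $\cF$. An expressed function is replaced by its gadget. Optimal solutions extend, by the chosen extensions, to optimal solutions with the same mark. A constraint $\Opt(F)$ is replaced by $N\cdot F$. If the instance has a solution, this keeps the optimal solutions. It adds a known constant to their marks, since the mark of $F$ is constant on $\Opt(F)$ by coherence.
\end{proof}

\begin{lemma}\label{l:tied}
There is a $G$-invariant $H^*\in\cF$ with $\Feas(H^*)=\Feas(H)$ such that $\Omega=\Opt(H^*)$ has the following properties.
\begin{enumerate}
\item[(a)] If $B\in\cF$ is a proper subset of $D$, then $\Omega\cap B^n=\emptyset$.
\item[(b)] Each unary projection of $\Omega$ is $D$.
\end{enumerate}
Furthermore, the negative of every test is a test.
\end{lemma}

\begin{proof}
Choose tests $U_1,\dots,U_k$ that span the linear space generated by all tests. Put $H_0=H+\varepsilon\sum_{i,j}U_j(v_i)$. By continuity, $H_0$ still satisfies condition~3 for small rational $\varepsilon>0$. For $0\le s\le1$ let
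\[
H_s(v_1,\dots,v_n)=(1-s)H_0(v_1,\dots,v_n)+\frac sn\sum_{i=1}^nH_0(v_i,\dots,v_i),
\]
with the corresponding marks. On constant tuples, the cost and the mark of $H_s$ do not depend on $s$.

Write $\delta(s)$ for the value of $\delta$ on $H_s(v_1,\dots,v_n)$. For $s=1$ a constant tuple is optimal, so $\delta(1)$ is the value on $H_0(v,\dots,v)$. Thus $\delta(0)\ne\delta(1)$. Hence there is an open interval on which $\Opt(H_s)$ is a fixed set $\Omega$ and $\delta(s)$ is strictly monotone. Let $H^*=H_t$ for a rational $t$ in this interval.

Suppose that $\Omega$ meets $B^n$. For $s$ in the interval, restricting $H_s$ to $B$ does not change $\delta(s)$. The value of $\delta$ on the restricted instance $H_s(v,\dots,v)$ is independent of $s$. So for some rational $s$ the restriction is a gap function on $B$. By Lemma~\ref{l:sim} this shrinks $H$, which proves (a). All unary projections of $\Omega$ are the same member of $\cF$, because $G$ is transitive. So (a) implies (b).

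Let $U$ be a test. In the gadget for $H^*$, each $U_j(v_1)$ has positive weight. Changing these weights slightly expresses $H^*-\varepsilon'U(v_1)$ for some $\varepsilon'>0$. By (b), minimizing over $v_2,\dots,v_n$ gives $\min H^*-\varepsilon'U(v_1)$. Scaling and adding a constant gives $-U$.
\end{proof}

A \emph{template} is a structure on $D$ with finitely many relations, all in $\cF$, which include $\Feas(H)$ and the singletons. Its polymorphisms are idempotent.

Call a polymorphism $p(z_1,\dots,z_m;x_1,\dots,x_q)$ \emph{semicyclic} if $q>|D|$ is prime and $p$ is unchanged by cyclic shifts of $x_1,\dots,x_q$. The $z_i$ are its \emph{parameters}. A set $Y\subseteq D$ is \emph{closed} if every semicyclic polymorphism takes a value in $Y$ whenever all its parameters are in $Y$.

\begin{lemma}\label{l:closed}
No template has a nonempty proper closed set.
\end{lemma}

\begin{proof}
Let $Y$ be such a set for the template $\bB$. Considering polymorphisms that ignore the $x_i$, we see that $Y$ is invariant. So $Y\in\cF$. Let $K$ be either of the two instances in condition~3, with variable set $V$. We show that restricting all variables to $Y$ does not change $\delta(K)$. Then the restriction of $H$ to $Y$ is a gap function and $H$ shrinks, a contradiction.

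For a nonempty invariant set $S$ of solutions of $K$, let $\delta(S)$ be the mark of its cheapest members. This is well defined by Lemma~\ref{l:sim}. Let $S$ be the set of solutions with values in $Y$, which contains a constant solution. Suppose that $\delta(S)\ne\delta(K)$. Choose a minimal invariant set $S'\supseteq S$ of solutions with $\delta(S')\ne\delta(S)$, and a cheapest $\sigma\in S'$. Then $\sigma\notin S$. Let $h$ list the members of $S$, and let $\bE=\bE(h,(\sigma))$.

Suppose that the core of $\bE$ is not tame, and take $Z_\phi$ from Lemma~\ref{l:switch}. The set $S'\cap Z_\phi$ is invariant and contains $S$. If $\phi$ is satisfiable, it contains $\sigma$ and has value $\delta(S')$. Otherwise it is a proper subset of $S'$ and has value $\delta(S)$, by minimality. By Lemma~\ref{l:sim}, computing $\delta$ for $H$ is then NP-hard, contrary to the choice of $H$.

So $\bE$ has a cyclic polymorphism $c$ of prime arity $q>|D|$. The operation
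\[
p(z;x_1,\dots,x_q)=c(\hat x_1,\dots,\hat x_q)(z)
\]
is a semicyclic polymorphism of $\bB$. As $c$ preserves $U_v$, we have $p(h(v);\sigma(v),\dots,\sigma(v))=\sigma(v)$. All entries of $h(v)$ are in $Y$, so $\sigma(v)\in Y$ for every $v$. Thus $\sigma\in S$, a contradiction.
\end{proof}

Among the equivalence relations on $D$ that belong to $\cF$, are preserved by $\Aut$ and are not full, choose a maximal one $\eta$. Put $\bar D=D/\eta$. We regard the members of $\cF$ that depend only on $\eta$-classes as functions on $\bar D$. They are closed under the operations defining $\cF$, and the singletons of $\bar D$ are among them.

For $F\in\cF$, let $F/\eta$ be obtained by minimizing over representatives of the classes. It belongs to $\cF$. Put $\bar H=H^*/\eta$ and $\bar\Omega=\Opt(\bar H)$, which is the image of $\Omega$. Properties (a) and (b) hold for $\bar\Omega$. In particular, $\bar\Omega$ contains no constant tuple. From now on all templates contain $\eta$, so their polymorphisms act on $\bar D$.

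\begin{lemma}\label{l:proj}
Suppose that all polymorphisms of a template act as projections on a pair $\{y_0,y_1\}\subseteq\bar D$. Let $Q\subseteq\bar D\times\{y_0,y_1\}$ be a relation of the template whose first projection is $\bar D$. Then $Y=\{x:(x,y_1)\in Q\}$ is empty or equal to $\bar D$.
\end{lemma}

\begin{proof}
On $\{y_0,y_1\}$, a semicyclic $p$ is a projection. By cyclic symmetry it projects onto a parameter. Take parameters in $Y$ and pair them with $y_1$. Pair each other argument with any partner under $Q$. Applying $p$ gives a pair in $Q$ whose second entry is $y_1$. So the preimage of $Y$ in $D$ is closed, and Lemma~\ref{l:closed} applies.
\end{proof}

The next two lemmas contradict each other, and so prove Proposition~\ref{p:gap}.

\begin{lemma}\label{l:caseA}
Every test on $\bar D$ is constant.
\end{lemma}

\begin{proof}
Let $U$ be a nonconstant test on $\bar D$, with minimum $0$ and set of minimizers $O$. We first construct a \emph{soft equality}: a finite nonnegative binary function $\Delta\in\cF$ on $\bar D$ that vanishes exactly on the diagonal.

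By (a), there is a minimal set $J$ of coordinates such that no tuple of $\bar\Omega$ has all its $J$-coordinates in $O$. By (b), $J$ has two distinct elements $i,j$. Let
\[
F(x,z)=\min\Big\{\bar H(t)+\sum_{k\in J\setminus\{i,j\}}U(t_k)\;:\;t_i=x,\ t_j=z\Big\}.
\]
By the choice of $J$, the relation $\Opt(F)$ contains pairs $(o,z_0)$ and $(x_0,o')$ with $o,o'\in O$, but no pair in $O^2$. The relation $\Feas(F)$ is a projection of $\Feas(\bar H)$. So it is reflexive and preserved by $\Aut$. It contains $(o,z_0)$, where $z_0\ne o$.

Choose $\varepsilon>0$ so small that, for each $x$, the minimizers $z$ of $F(x,z)+\varepsilon U(z)$ are those minimizers of $F(x,z)$ that have least $U(z)$. Call this least value $\tau(x)$. Then $\tau(x_0)=0<\tau(o)$.

The function $g(x)=\min_z\,(F(x,z)+\varepsilon U(z))$ is a test, so $-g$ is one too. Hence $\cF$ contains the nonnegative functions
\[
F'(x,z)=F(x,z)+\varepsilon U(z)-g(x),\qquad
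\Delta_1(x,x')=\min_z\,\big(F'(x,z)+F'(x',z)\big).
\]
The function $\Delta_1$ is symmetric and vanishes on the diagonal. It vanishes at $(x,x')$ only if $\tau(x)=\tau(x')$. Let $\Delta_2(x,x')$ be the least total $\Delta_1$-cost of a walk of length $|D|$ from $x$ to $x'$.

The relation $\Feas(\Delta_2)$ is an equivalence in $\cF$ that is preserved by $\Aut$ and contains $(o,z_0)$. By the maximality of $\eta$, it is full. The zero set of $\Delta_2$ is an equivalence that separates $o$ from $x_0$. Put
\[
\Delta(x,x')=\sum_{\alpha\in\Aut}\Delta_2(\alpha x,\alpha x').
\]
Its zero set is an equivalence in $\cF$ that is preserved by $\Aut$ and is not full. By maximality again, it is equality. So $\Delta$ is a soft equality.

Now let $H^\flat(t)=\min_{t'}\big(\bar H(t')+\sum_i\Delta(t_i,t'_i)\big)$. This function is finite everywhere and $G$-invariant, and $\Opt(H^\flat)=\bar\Omega$. Apply Fact~\ref{f:fin} to $H^\flat$ and the functions $\Delta(\cdot,e)$. A symmetric fractional polymorphism of arity $|G|$, applied to the $G$-translates of a tuple of $\bar\Omega$, would give a constant tuple in $\bar\Omega$. So $\cF$ contains a finite binary function $M$ on $\bar D$ with $\Opt(M)=\{(a,b),(b,a)\}$ and $a\ne b$.

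The set $\{a,b\}$ is in $\cF$. On this set, the optimal tuples of $M(x,y)+M(y,z)+M(z,x)$ form the not-all-equal relation or a one-in-three relation. The polymorphisms of a template containing that relation act as projections on $\{a,b\}$.

Let $g'(x)=\min\{M(x,a),M(x,b)\}$, which is a test. Let $Q$ be the set of optimal pairs of $M(x,y)-g'(x)$ subject to $y\in\{a,b\}$. Its first projection is $\bar D$. It contains $(a,b)$ but not $(b,b)$. This contradicts Lemma~\ref{l:proj}.
\end{proof}

\begin{lemma}\label{l:caseB}
Some test on $\bar D$ is not constant.
\end{lemma}

\begin{proof}
Suppose that all tests on $\bar D$ are constant. If $U$ is the test of Lemma~\ref{l:sim}, then $U/\eta$ is constant, so one orbit of $\Aut$ meets every $\eta$-class. Thus $\Aut$ is transitive on $\bar D$.

We first show that the following situation cannot occur.

\begin{quote}
$(*)$ There are an equivalence $\theta\supseteq\eta$ in $\cF$ that is not full, and a set $J$ of coordinates, such that $\Feas(H^*/\theta)$ projects bijectively onto $(D/\theta)^J$.
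\end{quote}

Under $(*)$, minimizing $H^*/\theta$ over the coordinates outside $J$ gives a function that is finite everywhere. Fixing all its arguments but one gives tests on $\bar D$, so this function is constant. Then all feasible tuples of $H^*/\theta$ are optimal, including the constant ones. So a tuple of $\Omega$ lies within one $\theta$-class, contrary to (a).

Let $R=\Feas(\bar H)$. If $R$ is defined by equalities, then $(*)$ holds with $\theta=\eta$. So $R$ pp-defines a relation $\rho$ from Fact~\ref{f:ros}. Like $R$, the relation $\rho$ is in $\cF$, contains all constant tuples and is preserved by $\Aut$. The constant tuples exclude type~2, and the maximality of $\eta$ excludes type~3. Types~1 and~4 are excluded by transitivity, because $\Aut$ would preserve the least element or the center.

\medskip\noindent\emph{Type 5.}
Take a template containing $\rho$. Its polymorphisms act on the group $\bar D$ as maps $\sum_i a_ix_i$, where the $a_i$ are endomorphisms with sum $1$. Regard $\bar D$ as a module over the ring generated by all these coefficients. Let $\hat D$ be a simple quotient module, and let $\theta\supseteq\eta$ be the corresponding equivalence on $D$. It is invariant, so it is in $\cF$. The image $\mathcal R$ of the ring in the endomorphisms of $\hat D$ is finite and has a faithful simple module. By Wedderburn's theorem it is a simple ring.

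Let $\mathcal I$ be the set of $r\in\mathcal R$ such that some polymorphism acts on $\hat D$ as $x+r(z-y)$. Substituting one such operation for $x$ in another shows that $\mathcal I$ is closed under addition. If $a$ is a coefficient, then identifying variables gives the operation $y+a(z-y)$. Composing with it shows that $ar$ and $ra$ are in $\mathcal I$ whenever $r$ is. So $\mathcal I$ is a two-sided ideal.

Suppose that $\mathcal I=\mathcal R$. The relation $\Feas(H^*/\theta)$ is invariant and contains $0$, so it is a submodule of $\hat D^n$. Choose a maximal set $J$ of coordinates on which its projection is all of $\hat D^J$. The elements that vanish on $J$ project to a proper submodule on each other coordinate, so they vanish. Thus $(*)$ holds, which is impossible.

So $\mathcal I=0$. In a semicyclic polymorphism the last $q$ arguments have a common coefficient $\beta$. Let $\chi\le|D|<q$ be the exponent of the group. Substitute $z$ for one of these arguments, $y$ for $\chi-1$ of them, and $x$ for all remaining arguments. The result is $x+\beta(z-y)$, so $\beta$ acts as $0$ on $\hat D$. Hence every $\theta$-class is closed, contrary to Lemma~\ref{l:closed}.

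\medskip\noindent\emph{Type 6.}
We have $\varphi(x)=\varphi(x')$ if and only if $(x,x',z_3,\dots,z_s)\in\rho$ for all $z_3,\dots,z_s$. So the kernel of $\varphi$ is in $\cF$ and is preserved by $\Aut$. It is therefore equality, and we identify $\bar D$ with $\{1,\dots,s\}^m$.

Fix $s-1$ arguments of $\rho$ to elements that differ only in coordinate $j$, where they take all values but $e$. This defines the set of elements whose $j$th coordinate is not $e$. Intersecting such sets, we see that $\cF$ contains $L=\{a_1,\dots,a_s\}$, where $a_e=(e,1,\dots,1)$. On $L$, the relation $\rho$ is ``not pairwise distinct''. So the polymorphisms of a template containing $\rho$ and $L$ act as projections on $L$. In particular $\{a_1,a_{s-1}\}$ is invariant. Put
\[
Q=\big\{(x,y):y\in\{a_1,a_{s-1}\},\ (x,y,a_1,\dots,a_{s-2})\in\rho\big\}.
\]
Every $(x,a_1)$ is in $Q$. The pair $(x,a_{s-1})$ is in $Q$ exactly when the first coordinate of $x$ is not $s$. This contradicts Lemma~\ref{l:proj}.
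\end{proof}

\section{Proof of the main theorem}

We now prove Theorem~\ref{t:main}. Let $\bB$ be the structure on $D$ with the relations $\Feas(f)$, $f\in\Gamma$. An instance is also a structure in this signature, and its solutions are its homomorphisms to $\bB$.

Consider the structures $\bE(h,\sigma)$ with $|V|\le|D|^{2|D|}$ and lists of length at most $|D|$. Up to renaming there are finitely many. Let $\mathcal C$ consist of those of their cores that are tame, with the relations $U_v$ dropped. Every member of $\mathcal C$ is tame.

Let $(I,x)$ be an input. We may assume that $I$ has a constraint and that every variable other than $x$ occurs in one. Let $\cX$ be the smallest set of solutions of $I$ that is closed under the polymorphisms of $\bB$ and under the following rule.

\begin{quote}
Let $\bC\in\mathcal C$ and $0\le m\le|D|$. Let $g\colon\bB^m\times\bC\to\bB$ and $\gamma\colon I\to\bC$ be homomorphisms. From $h_1,\dots,h_m$, form the solution $v\mapsto g(h_1(v),\dots,h_m(v),\gamma(v))$.
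\end{quote}

The \emph{extended scope} of a constraint $c$ is $x$ followed by the variables of $c$. Let $R_c$ be the projection of $\cX$ on this extended scope. The algorithm has two steps.

\begin{enumerate}
\item Compute the relations $R_c$, and let $I'$ be $I$ with these relations added. Let $T=\{\sigma(x):\sigma\in\cX\}$, which is the support of $u_{I'}$.
\item For $d\in T$, choose for each constraint $c$ a probability distribution on the tuples of $R_c$ with $x=d$, so that all occurrences of a variable have the same marginal. Let $\ell_I(d)$ be the least possible expected cost. For $d\notin T$, let $\ell_I(d)=\infty$.
\end{enumerate}

\begin{lemma}\label{l:alg}
The algorithm runs in polynomial time. The set of solutions of $I'$ is closed under the polymorphisms and under the rule.
\end{lemma}

\begin{proof}
By Fact~\ref{f:csp}, we can compute the projection on an extended scope of the set of homomorphisms $I\to\bC$. The operations defining $\cX$ act coordinatewise. So $R_c$ is the least fixed point of the induced operations on a set of bounded size. Step~2 consists of at most $|D|$ linear programs.

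Apply one of the operations to solutions of $I'$. On a given extended scope, each of them agrees with some member of $\cX$. So the result agrees there with a member of $\cX$.
\end{proof}

From now on, suppose that $\Eval(\Gamma,\Phi)$ is not NP-hard. We show that neither step changes $\Phi$.

\begin{lemma}\label{l:step1}
$\Phi(u_I)=\Phi(u_{I'})$.
\end{lemma}

\begin{proof}
Let $h$ list, for each $d\in T$, a cheapest solution of $I'$ with $x=d$. Choose likewise a cheapest solution of $I$ for each value in the support of $u_I$. Identify two variables of $I$ if all these solutions agree on them. The resulting instance $J$ has at most $|D|^{2|D|}$ variables, and $u_J=u_I$. We regard its solutions as solutions of $I$.

For a set $S$ of solutions of $J$, let $u_S$ be the profile obtained by minimizing over $S$. Let $S$ be the closure of $h$ under the polymorphisms of $\bB$. It consists of solutions of $I'$, so $u_S=u_{I'}$.

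Suppose that $\Phi(u_S)\ne\Phi(u_J)$. Choose a minimal invariant set $S'\supseteq S$ of solutions of $J$ with $\Phi(u_{S'})\ne\Phi(u_S)$. Let $\sigma$ list a cheapest member of $S'$ for each value that $x$ takes in $S'$.

If the core of $\bE(h,\sigma)$ is not tame, add the constraints $S'$ and $Z_\phi$ to $J$. For satisfiable $\phi$ the profile is $u_{S'}$. For unsatisfiable $\phi$ the solutions form a proper invariant subset of $S'$ containing $S$, so the value is $\Phi(u_S)$. By Lemma~\ref{l:zero} this makes $\Eval(\Gamma,\Phi)$ NP-hard.

So the core is tame, and it gives a structure $\bC\in\mathcal C$. Send $v$ to the constant map with value $\sigma(v)$, and then retract onto the core. This is a homomorphism $\gamma\colon J\to\bC$ with $\gamma(v)\in U_v$. Let $g_j(z,e)$ be the $j$th coordinate of $e(z)$. Then $g_j(h(v),\gamma(v))=\sigma_j(v)$. By Lemma~\ref{l:alg}, every $\sigma_j$ is a solution of $I'$. Hence $u_{I'}\le u_{S'}\le u_S=u_{I'}$, a contradiction.
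\end{proof}

If $T=\emptyset$, we are done. Otherwise fix $I'$, and view $R_c$ as part of the constraint $c$. Let $\cK$ be the class of instances of the following form. There is the variable $x$, and each other variable has a \emph{sort}, which is a variable of $I$ other than $x$. There is at least one constraint. Each constraint is a copy of a constraint of $I'$, with any nonnegative weight, in which $x$ is kept and every other variable $v$ is replaced by a variable of sort $v$.

Each $\sigma\in\cX$ gives a solution of every $K\in\cK$, by giving the value $\sigma(v)$ to all variables of sort $v$. So every $u_K$ has support $T$. Gluing instances at $x$ adds their profiles. Thus the profiles of $\cK$ form a convex cone in $\mathbb Q^T$. By Lemma~\ref{l:zero}, evaluating $\Phi$ on $\cK$ reduces to $\Eval(\Gamma,\Phi)$.

\begin{lemma}\label{l:cover}
There are an integer $m$ and an instance $\tilde I\in\cK$ with $u_{\tilde I}=\ell_I$, on which the symmetric group $S_m$ acts by automorphisms. The action fixes $x$ and is transitive on each sort. Identifying all variables of each sort gives $I'$.
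\end{lemma}

\begin{proof}
Take a rational optimal solution of the linear program for each $d\in T$, and form their product. This gives a distribution $\mu_c$ on $T$-indexed families of tuples for each constraint $c$, with marginals $\mu_v$ on $D^T$. Let $m$ be a common denominator.

The variables of sort $v$ are the words of length $m$ over $D^T$ whose letter frequencies are $\mu_v$. A sequence of length $m$ with frequencies $\mu_c$ determines such a word for each variable $v\ne x$ of $c$. For each such sequence, put a copy of $c$ on these words, dividing the weight of $c$ equally among the copies. The group $S_m$ permutes positions.

Set $x=d$, and give each word the $d$-component of its first letter. This is a solution of cost $\ell_I(d)$. Conversely, take any solution with $x=d$, and consider its tuple on a uniformly random copy of $c$. By transitivity, the marginal at $v$ is the distribution of the value of a uniformly random variable of sort $v$. This does not depend on $c$. So we obtain a feasible point of the linear program with the same cost.
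\end{proof}

\begin{lemma}\label{l:step2}
$\Phi(u_{I'})=\Phi(\ell_I)$.
\end{lemma}

\begin{proof}
Suppose not. The two vectors have the same support, so $\Phi$ is continuous and piecewise linear there.

\medskip\noindent\emph{Reduction to a linear function.}
On the span of the cone of profiles, $\Phi$ is linear on each cell of a finite arrangement of hyperplanes. Choose a small $z$ in the cone such that $\Phi(u_{I'}+z)\ne\Phi(\ell_I+z)$ and $u_{I'}+z$ lies on no hyperplane. The segment from $u_{I'}+z$ to $\ell_I+z$ meets the hyperplanes in finitely many points. So it has a rational point $w$ in an open cell on which $\Phi$ equals a linear function $\lambda(u)=\sum_{d\in T}\lambda_du(d)$ with $\lambda(u_{I'})\ne\lambda(\ell_I)$.

By Lemma~\ref{l:cover}, $w$ is the profile of a member of $\cK$. For $K\in\cK$, and for a large enough $N$ linear in the total weight of $K$,
\[
\Phi(Nw+u_K)=N\lambda(w)+\lambda(u_K).
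\]
So computing $\lambda(u_K)$ on $\cK$ reduces to $\Eval(\Gamma,\Phi)$.

\medskip\noindent\emph{Extraction of a gap function.}
Pass from $\tilde I$ to $I'$ by identifying the variables of one sort at a time. All instances on the way are in $\cK$ and keep the action of $S_m$. At some step the value of $\lambda$ changes. Let $K$ be the instance before this step, and let $v_1,\dots,v_n$ be the variables being identified, of sort $v$.

For $d\in T$, let $D_d=\{\sigma(v):\sigma\in\cX,\ \sigma(x)=d\}$. For $t\in D_d^{\,n}$, let $H_d(t)$ be the least cost of $K$ with $x=d$ and $(v_1,\dots,v_n)=t$. The members of $\cX$ show that $H_d$ is finite on constant tuples. On the domain $\prod_{d\in T}D_d$, define a marked function $H$ with
\[
\text{cost}\quad\sum_{d\in T}H_d(t_d)\qquad\text{and mark}\quad\sum_{d\in T}\lambda_dH_d(t_d).
\]

Given an instance over $H$, replace each constraint by a suitably weighted copy of $K$, with all copies sharing $x$. This gives some $K'\in\cK$. The components $d$ are minimized independently, and component $d$ has optimum $u_{K'}(d)$. So $H$ is coherent, and $\delta$ equals $\lambda(u_{K'})$.

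The group $S_m$ permutes the coordinates of $H$ transitively and preserves its cost. The values of $\delta$ on $H(v_1,\dots,v_n)$ and on $H(v,\dots,v)$ are the values of $\lambda$ before and after the step. So $H$ is a gap function. By Proposition~\ref{p:gap}, computing $\lambda(u_{K'})$ is NP-hard. Hence so is $\Eval(\Gamma,\Phi)$, a contradiction.
\end{proof}

Lemmas~\ref{l:alg}, \ref{l:step1} and~\ref{l:step2} prove Theorem~\ref{t:main}. We record two consequences.

\begin{corollary}\label{c:zero}
Suppose that $\Gamma$ contains the unary function that is $0$ on $A$ and $1$ elsewhere. Then deciding whether some optimal solution has $x\in A$ is in $\mathrm P$ or NP-hard.
\end{corollary}

\begin{proof}
The question is whether the rank $\kappa$ is zero. Adding the unary function on $x$ with weight $k$ changes the rank to $\max(0,\kappa-k)$. By binary search, the problem is therefore equivalent to $\Rank(\Gamma,A)$.
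\end{proof}

\begin{corollary}
Fix two interpretations $\mathbb A$ and $\mathbb B$ of a finite set of cost function symbols, on finite domains. Given an instance, the task is to output the difference of its optima under $\mathbb A$ and $\mathbb B$, or to say which optima are infinite. This task is solvable in polynomial time or NP-hard.
\end{corollary}

\begin{proof}
Take the disjoint union of the domains, with two new values $a$ and $b$. Give each symbol a new first argument. Interpret the symbol as in $\mathbb A$ if that argument is $a$, as in $\mathbb B$ if it is $b$, and as $\infty$ on all remaining tuples. Let $\Phi(u)$ be $u(a)-u(b)$, or report which of these entries are infinite. Using $x$ as the first argument throughout reduces the task to evaluating $\Phi$.

Conversely, consider an instance of the new language. It has no solution if some variable occurs both in a first and in a later position. Otherwise, all first arguments in a connected component take the same value. So each component is an input of the original task. The components without $x$ contribute equally to $u(a)$ and $u(b)$, and only their feasibility matters. Thus the two problems are equivalent, and Theorem~\ref{t:main} applies.
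\end{proof}

\section{Example of application}

Let $\Gamma_1$ and $\Gamma_2$ be finite sets of relations on $D$. Old beliefs are given by a conjunction $\psi$ of $\Gamma_1$-constraints, and new information by a conjunction $\mu$ of $\Gamma_2$-constraints on the same variables. The models of Dalal's revision $\psi\circ\mu$ are the models of $\mu$ at minimum Hamming distance from the models of $\psi$. We adopt the convention that there are none if either formula is unsatisfiable.

Pairs of models are the solutions of a language $\Gamma$ on $D\times D$. The relations of $\Gamma_1$ act on first coordinates and those of $\Gamma_2$ on second coordinates. The only soft constraint is $w(d,d')=[d\ne d']$. For $A=D\times\{a\}$, the rank is the additional weighted distance needed to accept $x=a$. By Theorem~\ref{t:rank}, this degree of disbelief is computable in polynomial time or NP-hard, for all $\Gamma_1$, $\Gamma_2$ and $a$.

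We now turn to plain inference, with the ordinary Hamming distance.

\problem{$\textsc{Dalal}(\Gamma_1,\Gamma_2,a)$}{Formulas $\psi$ and $\mu$, and a variable $x$.}{Whether some model of $\psi\circ\mu$ has $x=a$.}

\begin{theorem}
Let $D$ be any finite domain. If $\Gamma_1$ contains $\{a\}$ and $\Gamma_2$ contains equality, then $\textsc{Dalal}(\Gamma_1,\Gamma_2,a)$ is in $\mathrm P$ or NP-hard.
\end{theorem}

\begin{proof}
The problem reduces to $\Rank(\Gamma,A)$. We give the converse reduction, for weights in unary. By scaling and rounding as in Lemma~\ref{l:zero}, we may assume that every variable carries $w$ with positive weight.

Add a new variable $x'$ of weight $k$, with $x'=a$ in $\psi$ and $x'=x$ in $\mu$. This lowers the rank by $k$, down to zero. As in Corollary~\ref{c:zero}, it therefore suffices to decide whether a rank is zero.

To remove the weights, replace each variable of weight $j$ by $j$ copies. Impose each relation on every choice of copies of its variables. In a solution of the new instance, choosing one copy of each variable gives a solution of the old one. Choosing cheapest copies shows that the two optima are equal. It also shows that, in an optimal solution, all copies of a variable have the same cost, so every choice is optimal. Hence a copy of $x$ can take a value in $A$ in an optimal solution if and only if $x$ can.
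\end{proof}

\section{Conclusion}

We have shown that computing ranks is in polynomial time or NP-hard for every finite valued constraint language over every finite domain. The tractable cases are solved by one algorithm, which need not find an optimal solution or even the optimal cost. The result extends to differences of optima and to every admissible function of the profile.

Three questions are not settled here. The first is the rank-zero problem for a fixed set $A$ without the soft constraint of Corollary~\ref{c:zero}. Our algorithm solves it whenever the rank is tractable, but it can be easier than the rank, as the $0$-valid Boolean languages show. The second is whether one can decide, given $\Gamma$ and $\Phi$, which side of the dichotomy holds. The third is the exact complexity of the hard cases. For weights in unary, comparing a rank with a threshold is in $\Theta_2^{\mathrm P}$, and it would be interesting to know when this is complete.

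\end{document}
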